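\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lp}{\mathsf{L}}
\newcommand{\Rp}{\mathsf{R}}
\newcommand{\VL}{V_{\mathsf L}}
\newcommand{\VR}{V_{\mathsf R}}
\newcommand{\MX}{\mathcal{X}}
\newcommand{\MY}{\mathcal{Y}}
\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\Csum}{C_{\mathsf{sum}}}
\newcommand{\Cbase}{C_{\mathsf{base}}}
\newcommand{\val}{\operatorname{val}}

\title{The Fine-Grained Complexity of Multiple Access Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

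\begin{document}
\maketitle

\begin{abstract}
We consider the time needed to approximate the capacity of a two-sender multiple access channel with alphabets of size $N$. Under the Satisfiability Hypothesis, we show that estimating the sum capacity to within $\ep$ bits takes time $2^{(\log^3(N)/\ep^2)^{1-o(1)}}$ for $N^{-1/2}\le\ep\le(\log N)^{1-\Omega(1)}$. Hence no fixed precision can be reached in polynomial time, whereas earlier hardness \cite{LALS20} needed inverse-polynomial precision. We also approximate the whole capacity region in time $2^{O(\log^4(N)/\ep^2)}$ for $N^{-1/2}\le\ep<1$. So the problem has quasi-polynomial complexity, and the correct power of $1/\ep$ in the exponent is two. For channels with a small output alphabet, our bounds meet at $2^{(\log^2(N)/\ep^2)^{1\pm o(1)}}$. The lower bounds build on Golowich's asymmetric birthday repetition \cite{Gol26}.
\end{abstract}

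\paragraph{Statement on AI Use.}
This paper, including its proofs, was produced by an AI model. It has not been checked by a human.

\section{Introduction}

The multiple access channel (MAC), in which two senders transmit to one receiver, is the basic model of network information theory. Ahlswede and Liao determined its capacity region more than fifty years ago \cite{Ahl71,Lia72}. In particular, the largest achievable total rate of a channel $W(z\mid x,y)$ is
\begin{align}
\Csum(W)=\max_{p_\Lp,\,p_\Rp} I(X,Y;Z),\qquad (X,Y)\sim p_\Lp\otimes p_\Rp. \label{eq:sum-capacity}
\end{align}
With one sender the analogous maximization is concave, and the Blahut--Arimoto algorithm solves it efficiently \cite{Ari72,Bla72}. With two senders, the independence of the inputs makes the problem nonconvex, and no efficient general method has been found.

Leditzky, Alhejji, Levin, and Smith proved that computing the capacity region is \textsf{NP}-hard at a precision that is inverse cubic in the alphabet size $N$ \cite{LALS20}. Their result does not address an error of, say, a hundredth of a bit. For such fixed precision, Seshadri, Leditzky, Siddhu, and Smith state a quasi-polynomial running time for the sum capacity \cite{SLSS23}. We know of no earlier hardness result in this regime.

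Can the capacity of a MAC be computed to fixed precision in polynomial time, and how must the running time grow with the precision? Our first theorem rules out polynomial time and gives a bound at every precision down to $N^{-1/2}$. Since the Exponential Time Hypothesis has been refuted (see \cite{MIT26}), we assume the weaker Satisfiability Hypothesis (SH), which says that 3SAT needs time $2^{n^{1-o(1)}}$.

\begin{theorem}[Capacity lower bound]\label{thm:main}
Let $c>0$ be a constant and let $\ep(N)$ be an admissible precision (Definition~\ref{def:admissible}). Under SH (Conjecture~\ref{conj:sh}), no deterministic algorithm estimates $\Csum(W)$ to within $\ep(N)$, for all MACs $W$ whose three alphabets have size $N$, in time
\[
2^{(\log^3(N)/\ep(N)^2)^{1-c}}.
\]
\end{theorem}

The sum capacity always lies in $[0,\log N]$. Theorem~\ref{thm:main} shows that polynomial time cannot even achieve error $(\log N)^{0.99}$. At the other end of the range, error $N^{-1/2}$ already requires time $2^{N^{1-o(1)}}$, which is essentially the cost of a grid search. Both statements carry over to the capacity region, since an approximation of the region gives one of $\Csum$.

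\paragraph{An algorithm.} The quadratic dependence on $1/\ep$ in Theorem~\ref{thm:main} is the true one.

\begin{theorem}[Capacity upper bound]\label{thm:alg}
There is a deterministic algorithm that takes a MAC with input alphabets of size at most $N$ and output alphabet of size at most $M$, weights $\mu_1,\mu_2\in[0,1]$, and $\ep\in(0,1)$. It returns input distributions that achieve a weighted rate $\mu_1R_1+\mu_2R_2$ within $\ep$ of the maximum over the capacity region. Up to a factor polynomial in the input length, its running time is
\[
2^{O(\log^2(N)\log^2(2M/\ep)/\ep^2)}.
\]
\end{theorem}

A grid of weights then gives the entire region. For $M=N$ and $\ep\ge N^{-1/2}$ the running time is $2^{O(\log^4(N)/\ep^2)}$.

\paragraph{Small output alphabets.} If $M\le\log(N)/\ep^2$, then Theorem~\ref{thm:alg} takes time $2^{(\log^2(N)/\ep^2)^{1+o(1)}}$. This is optimal in both parameters.

\begin{theorem}[Tight bound for small outputs]\label{thm:small}
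There is a constant $\ep_0>0$ with the following property. Let $c>0$ be a constant and let $\ep(N)\le\ep_0$ be admissible. Under SH, no deterministic algorithm estimates $\Csum(W)$ to within $\ep(N)$, for all MACs $W$ with input alphabets of size $N$ and at most $\log(N)/\ep(N)^2$ output symbols, in time
\[
2^{(\log^2(N)/\ep(N)^2)^{1-c}}.
\]
\end{theorem}

For $M=N$, the exponents in Theorems~\ref{thm:main} and~\ref{thm:alg} are both $\ep^{-2\pm o(1)}$ once $\ep\le(\log N)^{-\omega(1)}$. For larger $\ep$ they differ by a factor of $\log N$, and we do not close this gap.

\paragraph{Sketch of technical ideas.}
Golowich recently obtained the optimal $1/\ep^2$ dependence for approximate Nash equilibria and free games \cite{Gol26}. His idea is to give two players blocks of very different sizes, and to let the player with the large block report only one sign for each group of $g$ variables. A sign still has correlation about $1/\sqrt g$ with the variables in its group. We use this idea with the two senders as the players.

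The obstacle is that a MAC has neither a referee to draw the questions, as in a free game, nor an opponent to punish deviations, as in a normal-form game. The senders cooperate, and they choose their own questions. We show that the entropy of the channel output can serve as the referee, if the questions are split into slots so that every biased slot is paid for separately.

\section{Preliminaries}

Logarithms are to base two. For a distribution $P$ on a finite set $\Omega$, its \emph{entropy deficit} is $\Delta(P):=\log|\Omega|-H(P)$. The following mild condition, modeled on the slowly decreasing functions of \cite{Gol26}, lets us match instance sizes.

\begin{definition}[Admissible precision]\label{def:admissible}
A function $\ep(N)>0$ is \emph{admissible} if it is efficiently computable and there are constants $\gamma,\eta>0$ such that, for all large $N$,
\[
\ep(N+1)\ge\gamma\,\ep(N)\qquad\text{and}\qquad N^{-1/2}\le\ep(N)\le(\log N)^{1-\eta}.
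\]
\end{definition}

\subsection{Multiple access channels}

A MAC has input alphabets $\MX,\MY$ for senders $\Lp,\Rp$ and an output alphabet $\MZ$. It is given by a table of rational probabilities $W(z\mid x,y)$. Our hard instances use $O(\log N)$ bits per entry. By \cite{Ahl71,Lia72}, the capacity region is the convex hull, over independent inputs $X,Y$, of the pentagons
\[
0\le R_1\le I(X;Z\mid Y),\qquad 0\le R_2\le I(Y;Z\mid X),\qquad R_1+R_2\le I(X,Y;Z).
\]
Fix weights $1\ge\mu_1\ge\mu_2\ge0$; the other order is symmetric. For any joint law $P$ of $(X,Y)$, put
\begin{align}
f(P):=(\mu_1-\mu_2)\,I(X;Z\mid Y)+\mu_2\,I(X,Y;Z). \label{eq:f}
\end{align}
The maximum of $\mu_1R_1+\mu_2R_2$ over the pentagon of $p_\Lp\otimes p_\Rp$ equals $f(p_\Lp\otimes p_\Rp)$.

Duplicating input symbols or adding unused output symbols does not change the region. We may therefore pad alphabets freely.

\subsection{Label cover and the Satisfiability Hypothesis}

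We use the hypothesis of Stearns and Hunt \cite{SH90}, in the equivalent form given in \cite{MIT26}.

\begin{conjecture}[Satisfiability Hypothesis]\label{conj:sh}
For no constant $\beta>0$ can 3SAT on formulas with $n$ variables and clauses in total be decided deterministically in time $2^{O(n^{1-\beta})}$.
\end{conjecture}

A \emph{label cover} instance $\MI$ consists of a bipartite multigraph $(\VL,\VR,E)$ and a map $\varphi_e:[q]\to\Sigma$ for each edge $e$. Labels $\alpha_i\in\Sigma$ for $i\in\VL$ and $y_j\in[q]$ for $j\in\VR$ satisfy the edge $e=(i,j)$ if $\varphi_e(y_j)=\alpha_i$. We write $\val(\MI)$ for the largest fraction of edges satisfied by one labeling. The next lemma follows from the PCP theorem of Moshkovitz and Raz; see Appendix~\ref{app:proofs}.

\begin{lemma}[Source problem]\label{lem:source}
Let $\sigma:=2^{-12}$. There are constants $D,q$ and a finite $\F_2$-vector space $\Sigma$ such that the following holds under SH. For no constant $\beta>0$ can a deterministic algorithm distinguish $\val(\MI)=1$ from $\val(\MI)\le\sigma$ in time $2^{O(m_0^{1-\beta})}$, on $D$-regular instances with $|\VL|=|\VR|=m_0$.
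\end{lemma}

\section{Technical Overview}

We reduce a label cover instance with $m$ variables per side to a channel. Each input symbol contains a \emph{question} and an \emph{answer}. The output reveals the question of one sender, so uniform questions maximize the output entropy. The channel also carries $k$ payload bits, which become less noisy when the answers agree. The mutual information then has the form
\[
\text{constant}+\tfrac12\,(\text{expected agreement score})-\tfrac12\,(\text{entropy deficit of the questions}).
\]

\paragraph{Why birthday repetition is insufficient.}
Suppose each sender lists the labels of $k$ random variables, as in \cite{AIM14}. The two lists span about $k^2/m$ edges. If a checked edge is worth $O(1)$ bits, precision $\ep$ can only detect instances of size $m\approx k^2/\ep$. The dependence on $1/\ep$ is linear.

\paragraph{Our approach: one compressed sender.}
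Let $\Rp$ still list $k$ labels, but let $\Lp$ speak about \emph{all} $m$ left variables. We split them into $k$ groups of size $g=m/k$. For each group, the question of $\Lp$ is a character that hashes every (variable, label) pair to a sign. Its answer is the majority of these signs on the intended labeling.

Every label listed by $\Rp$ can now be compared with an answer of $\Lp$. On a satisfiable instance the comparison succeeds with bias about $1/\sqrt g$. On an instance of value $\sigma$, Parseval's identity limits the bias to about $\sqrt{\sigma/g}$. The $k$ comparisons give a gap of order $k/\sqrt g$, so we can afford $m=kg\approx k^3/\ep^2$.

\paragraph{Enforcing uniform questions.}
Biased questions can raise the score far above $k/\sqrt g$, so the loss from nonuniformity cannot be treated as a small error. It has to be cancelled outright. We split each question distribution into a part that is at most twice uniform, and an excess.

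The first part costs a constant factor, which the small soundness $\sigma$ absorbs. The excess has mass at most the entropy deficit (Lemma~\ref{lem:excess}). Deficits are superadditive over slots, and a unit of excess in one slot gains at most a unit of score. Hence the excess never pays for itself.

\paragraph{Parameter calibration.}
A further parameter $t$ makes the answers $t$ times longer while the questions stay short. Using the asymmetric partition of \cite{Gol26}, this raises the source size to $m=kt^2g$. Theorem~\ref{thm:main} takes $t=1$ and $k\approx\log N$. Theorem~\ref{thm:small} takes $k=1$ and $t\approx\log N$.

\paragraph{The algorithm.}
For Nash equilibria and free games, one can enumerate strategies of small support. That fails for capacity, because an input with support size $s$ carries at most $\log s$ bits. We instead maximize a concave function of a joint law of $(X,Y_1,\ldots,Y_T)$. Conditioning on a random prefix of the $Y_r$ makes the next one nearly independent of $X$.

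\section{Technical lemmas}\label{sec:lemmas}

The lemmas of this section, other than the quoted Lemma~\ref{lem:partition}, are proved in Appendix~\ref{app:proofs}. For a power of two $g\ge2$ and a seed $\theta\in\F_g^4$, define the signs
\[
\xi_\theta(\zeta):=(-1)^{\operatorname{Tr}(\theta_0+\theta_1\zeta+\theta_2\zeta^2+\theta_3\zeta^3)},\qquad \zeta\in\F_g,
\]
where $\operatorname{Tr}$ is the trace to $\F_2$. The following estimate underlies the compressed hypercube of \cite{Gol26}.

\begin{lemma}[One sign per group]\label{lem:signs}
For every $w\in\mathbb R^{\F_g}$ and uniform $\theta$, we have $\E_\theta\big|\sum_\zeta\xi_\theta(\zeta)w_\zeta\big|\ge\|w\|_2/\sqrt3$.
\end{lemma}

\begin{lemma}[Asymmetric partition {\cite[Lemma 4.2]{Gol26}}]\label{lem:partition}
Consider a simple bipartite graph with maximum degree at most $D$ and with $m=th$ vertices on each side. In polynomial time, one can partition the left side into $t$ blocks of size $h$ and the right side into $h$ blocks of size $t$, so that at most $2D(D^2+3)$ edges join any left block to any right block.
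\end{lemma}

\begin{lemma}[Excess mass]\label{lem:excess}
Every distribution $P$ on a finite set $\Omega$ satisfies $\sum_{\omega}(P(\omega)-2/|\Omega|)_+\le\Delta(P)$. Consequently, if $U$ is uniform on $\Omega$ and $\psi:\Omega\to[0,B]$, then
\[
\E_P[\psi]\le2\,\E_U[\psi]+B\,\Delta(P).
\]
\end{lemma}

\begin{lemma}[Concavity and continuity]\label{lem:continuity}
Suppose $|\MZ|\le M$. The function $f$ in \eqref{eq:f} is concave and takes values in $[0,\log M]$. If $P,P'$ are at total variation distance $\delta$, then $|f(P)-f(P')|\le\delta\log(eM/\delta)$.
\end{lemma}

\section{A lower bound for the sum capacity}\label{sec:lower}

This section proves Theorems~\ref{thm:main} and~\ref{thm:small}.

\subsection{The channel instance}

Fix integers $k,t\ge1$ and a power of two $g\ge2$ such that
\begin{align}
t=1\qquad\text{or}\qquad k^2\le g. \label{eq:regime}
\end{align}
Set
\[
h:=ktg,\qquad m:=th,\qquad C_D:=2D^2(D^2+3),\qquad \kappa:=\frac{D}{C_D\sqrt g}.
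\]
Note that $D/C_D\le1/8$.

Let $\MI$ be an instance from Lemma~\ref{lem:source} with $m_0\le m$. Take $\lfloor m/m_0\rfloor$ disjoint copies of it, and add isolated variables until each side has size $m$. The value is unchanged and $|E|\le Dm$. At least $m/2$ left variables have degree $D$, and the others have degree $0$.

Apply Lemma~\ref{lem:partition} to the underlying simple graph. This gives left blocks $I_1,\ldots,I_t$ and right blocks $J_1,\ldots,J_h$. Counting multiplicities, the set $E(I_s,J_b)$ of edges between two blocks has size at most $C_D$.

Split each $I_s$ into $kt$ \emph{groups} $G_{s,\ell,u}$ of size $g$, indexed by $\ell\in[k]$ and $u\in[t]$. In every group, fix a bijection $i\mapsto\zeta_i$ onto $\F_g$. Let $\Gamma$ be the set of characters of the additive group $\F_g\times\Sigma$. These are $\pm1$-valued, and $|\Gamma|=g|\Sigma|$. We construct one channel $W_\theta$ for each seed $\theta\in\F_g^4$.

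\paragraph{Construction of the inputs.}
\begin{itemize}
\item An input $x$ of $\Lp$ consists of a question $A=(s,\chi_1,\ldots,\chi_k)\in[t]\times\Gamma^k$, an answer $v\in\{-1,1\}^{[k]\times[t]}$, and a payload $a\in\{0,1\}^k$.
\item An input of $\Rp$ consists of $k$ slots. Slot $r$ holds an index $b_r\in[h]$ and a labeling $y_r:J_{b_r}\to[q]$. The question of $\Rp$ is $B=(b_1,\ldots,b_k)$.
\end{itemize}
For $i\in G_{s,\ell,u}$, write $\ell(i):=\ell$ and $u(i):=u$. The \emph{score} of a slot $(b,y)$ against $x$ is
\begin{align}
S(x;b,y):=\frac1{C_D}\sum_{e=(i,j)\in E(I_s,J_b)}v_{\ell(i),u(i)}\cdot\xi_\theta(\zeta_i)\cdot\chi_{\ell(i)}\big(\zeta_i,\varphi_e(y(j))\big). \label{eq:score}
\end{align}
It lies in $[-1,1]$, it is an integer multiple of $1/C_D$, and it does not depend on the payload. We abbreviate $S_r:=S(x;b_r,y_r)$.

\paragraph{Construction of the output.}
The channel draws a fair coin $\nu$ and uniform integers $\rho_1,\ldots,\rho_k\in[2C_D]$, all independently. It outputs:
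\begin{itemize}
\item the values $\nu,\rho_1,\ldots,\rho_k$;
\item the question $A$ if $\nu=0$, and the question $B$ if $\nu=1$;
\item bits $z_1,\ldots,z_k$, where $z_r$ is a fresh uniform bit if $\rho_r\le C_D(1-S_r)$, and $z_r=a_r$ otherwise.
\end{itemize}
Thus payload bit $r$ is randomized with probability exactly $(1-S_r)/2$.

Given input distributions, let $\Delta_\Lp$ and $\Delta_\Rp$ be the entropy deficits of $A$ and $B$. Put $\Cbase:=\frac12\big(\log(t|\Gamma|^k)+\log(h^k)+k\big)$.

\begin{lemma}\label{lem:information}
For independent inputs to $W_\theta$,
\begin{align}
I(X,Y;Z)\le\Cbase+\frac12\Big(\sum_{r=1}^k\E[S_r]-\Delta_\Lp-\Delta_\Rp\Big). \label{eq:information}
\end{align}
Equality holds if the payload is uniform and independent of the rest of the inputs.
\end{lemma}

\begin{proof}
The pair $(\nu,\rho)$ is independent of the inputs and is part of $Z$. Hence
\[
I(X,Y;Z)=H(Z\mid\nu,\rho)-H(Z\mid X,Y,\nu,\rho).
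\]
The second term is the expected number of randomized bits, namely $\sum_r(1-\E[S_r])/2$. The first term is at most $\frac12H(A)+\frac12H(B)+k$. If the payload is uniform and independent, then $(z_1,\ldots,z_k)$ is uniform given $(\nu,\rho,A,B)$, so this bound is attained.
\end{proof}

\subsection{Completeness and soundness}

Both directions involve the same character sum. Given weights $d_i(\alpha)$ for $i\in\VL$ and $\alpha\in\Sigma$, and a group $G$, define
\begin{align}
\Lambda_G(\chi):=\sum_{i\in G}\sum_{\alpha\in\Sigma}d_i(\alpha)\,\xi_\theta(\zeta_i)\,\chi(\zeta_i,\alpha),\qquad\chi\in\Gamma. \label{eq:lambda}
\end{align}

\begin{lemma}[Completeness]\label{lem:completeness}
If $\val(\MI)=1$, then $\Csum(W_\theta)\ge\Cbase+k\kappa/8$ for some seed $\theta$.
\end{lemma}

\begin{proof}
Fix a satisfying labeling $(\alpha_i),(y_j)$. In \eqref{eq:lambda}, take $d_i(\alpha_i)=\deg(i)$ and all other weights zero.

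Both senders choose uniform questions, and the payload is uniform and independent. Sender $\Rp$ reports the labels $y_j$. Sender $\Lp$ sets $v_{\ell,u}$ to the sign of $\Lambda_{G_{s,\ell,u}}(\chi_\ell)$, breaking ties arbitrarily.

A given edge appears in the sum defining $S_r$ with probability $1/(th)=1/m$. Therefore
\[
\E[S_r]=\frac1{C_Dm}\sum_G\E_{\chi\in\Gamma}|\Lambda_G(\chi)|.
\]
Let $n_G\le g$ be the number of variables of degree $D$ in $G$. For each fixed $\chi$, Lemma~\ref{lem:signs} gives
\[
\E_\theta|\Lambda_G(\chi)|\ge D\sqrt{n_G/3}\ge Dn_G/\sqrt{3g}.
\]
Since $\sum_Gn_G\ge m/2$, some seed has $\E[S_r]\ge\kappa/(2\sqrt3)\ge\kappa/4$ for all $r$. Now apply the equality case of Lemma~\ref{lem:information} with $\Delta_\Lp=\Delta_\Rp=0$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:soundness}
If $\val(\MI)\le\sigma$, then $\Csum(W_\theta)\le\Cbase+k\kappa/16$ for every seed $\theta$.
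\end{lemma}

\begin{proof}
Fix $\theta$ and arbitrary independent inputs. By Lemma~\ref{lem:information}, it suffices to show
\begin{align}
\sum_{r=1}^k\E[S_r]\le\Delta_\Lp+\Delta_\Rp+k\kappa/8. \label{eq:goal}
\end{align}

\emph{Step 1: the excess of $\Rp$.} Let $\pi$ be the law of $(b_r,y_r)$ for a uniform $r\in[k]$, and let $\bar\pi$ be its marginal on $[h]$. By independence of the senders,
\[
\frac1k\sum_r\E[S_r]=\E_x\sum_{b,y}\pi(b,y)S(x;b,y).
\]
Subadditivity and concavity of entropy give $H(B)\le kH(\bar\pi)$, that is, $\Delta(\bar\pi)\le\Delta_\Rp/k$.

Obtain $\pi'\le\pi$ by scaling down $\pi(b,\cdot)$ to total mass $2/h$ whenever $\bar\pi(b)>2/h$. By Lemma~\ref{lem:excess}, this removes mass at most $\Delta_\Rp/k$. As $|S|\le1$,
\begin{align}
\frac1k\sum_r\E[S_r]\le\frac{\Delta_\Rp}k+\E_x\sum_{b,y}\pi'(b,y)S(x;b,y). \label{eq:step1}
\end{align}

\emph{Step 2: decoding a labeling.} For $j\in J_b$, $w\in[q]$, $i\in\VL$, and $\alpha\in\Sigma$, put
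\[
\pi_j(w):=\frac h2\sum_{y:\,y(j)=w}\pi'(b,y),\qquad
d_i(\alpha):=\sum_{e=(i,j)\in E}\ \sum_{w:\,\varphi_e(w)=\alpha}\pi_j(w).
\]
Each $\pi_j$ has total mass at most $1$, so $\sum_\alpha d_i(\alpha)\le D$.

Extend each $\pi_j$ to a probability distribution and draw the label of $j$ from it. Give each $i$ a label maximizing $d_i$. This labeling satisfies at least $\sum_i\max_\alpha d_i(\alpha)$ edges in expectation, and no labeling satisfies more than $\sigma Dm$ edges. Hence
\begin{align}
\sum_{i\in\VL}\sum_\alpha d_i(\alpha)^2\le D\sum_{i\in\VL}\max_\alpha d_i(\alpha)\le\sigma D^2m. \label{eq:energy}
\end{align}
Use these weights in \eqref{eq:lambda}; they do not depend on $x$. Expanding \eqref{eq:score} gives, for every $x$,
\begin{align}
\sum_{b,y}\pi'(b,y)S(x;b,y)=\frac2{C_Dh}\sum_{\ell,u}v_{\ell,u}\,\Lambda_{G_{s,\ell,u}}(\chi_\ell)
\le\frac2{C_Dh}\sum_{\ell,u}\big|\Lambda_{G_{s,\ell,u}}(\chi_\ell)\big|. \label{eq:step2}
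\end{align}

\emph{Step 3: the excess of $\Lp$.} Let $\Delta_0$ be the entropy deficit of the block index $s$. Let $\Delta_{s,\ell}$ be the deficit of $\chi_\ell$ conditioned on the value $s$. The chain rule and subadditivity give
\begin{align}
\Delta_0+\E_s\sum_\ell\Delta_{s,\ell}\le\Delta_\Lp. \label{eq:chain}
\end{align}
For a group $G$, put $\lambda_G:=\big(\sum_{i\in G}\sum_\alpha d_i(\alpha)^2\big)^{1/2}\le D\sqrt g$. By Parseval's identity, $\E_\chi[\Lambda_G(\chi)^2]=\lambda_G^2$ for uniform $\chi\in\Gamma$. We also have $|\Lambda_G(\chi)|\le Dg$ for every $\chi$. So Lemma~\ref{lem:excess} yields, for $G=G_{s,\ell,u}$,
\[
\E\big[\,|\Lambda_G(\chi_\ell)|\ \big|\ s\,\big]\le2\lambda_G+Dg\,\Delta_{s,\ell}.
\]
Define $\Phi_s:=\frac1{C_Dh}\sum_{G\subseteq I_s}\lambda_G$. Substitute the last display into \eqref{eq:step1} and \eqref{eq:step2}, multiply by $k$, and use $h=ktg$. We get
\begin{align}
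\sum_r\E[S_r]\le\Delta_\Rp+4k\,\E_s[\Phi_s]+\frac{2D}{C_D}\,\E_s\sum_\ell\Delta_{s,\ell}. \label{eq:step3}
\end{align}

A block contains $h/g$ groups, so $0\le\Phi_s\le\kappa$. By Cauchy--Schwarz over all $m/g$ groups and \eqref{eq:energy},
\[
\frac1t\sum_{s=1}^t\Phi_s=\frac1{C_Dm}\sum_G\lambda_G\le\frac1{C_Dm}\sqrt{\frac mg\cdot\sigma D^2m}=\kappa\sqrt\sigma=\frac\kappa{64}.
\]
One more application of Lemma~\ref{lem:excess} gives $4k\,\E_s[\Phi_s]\le k\kappa/8+4k\kappa\Delta_0$.

Finally, we use \eqref{eq:regime}. If $t=1$ then $\Delta_0=0$, and if $k^2\le g$ then $4k\kappa\le1$. In both cases $4k\kappa\Delta_0\le\Delta_0$. Since $2D/C_D\le1$, \eqref{eq:chain} and \eqref{eq:step3} imply \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the lower bounds}

We first record the sizes in the reduction. The alphabets satisfy
\[
|\MX|=t\,(2^{t+1}g|\Sigma|)^k,\qquad|\MY|=(hq^t)^k,\qquad|\MZ|=\big(t(g|\Sigma|)^k+h^k\big)(4C_D)^k.
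\]
So a large enough constant $C_0\ge2$ gives
\begin{align}
|\MX|,|\MY|\le(C_0^th)^k,\qquad|\MZ|\le(C_0h)^k,\qquad\frac{k}{C_0\sqrt g}\le\frac{k\kappa}{64}. \label{eq:sizes}
\end{align}
Each table $W_\theta$ can be written down in time polynomial in its size. By Lemmas~\ref{lem:completeness} and~\ref{lem:soundness}, estimates of the $g^4$ numbers $\Csum(W_\theta)$ with error at most $k/(C_0\sqrt g)$ decide $\MI$. We accept if some estimate exceeds $\Cbase+3k\kappa/32$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
Write $\ep=\ep(N)$. Let $Q(N):=\log^3(N)/\ep^2$ for Theorem~\ref{thm:main}, and $Q(N):=\log^2(N)/\ep^2$ for Theorem~\ref{thm:small}. In both cases $Q(N)\to\infty$ and $Q(N+1)=O(Q(N))$. Moreover $\log N\le Q^{1-\beta}$ for a constant $\beta>0$. Indeed, $Q\ge(\log N)^{1+2\eta}$ in the first case and $Q\ge\log^2N$ in the second.

For each large $N$, we choose $k,t,g$ so that \eqref{eq:regime} holds, the alphabets fit, $\ep\le k/(C_0\sqrt g)$, and
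\begin{align}
m=kt^2g=\Omega(Q/\log^3Q). \label{eq:calibration}
\end{align}
In both cases $g$ is the largest power of two not exceeding $k^2/(C_0\ep)^2$, which ensures $\ep\le k/(C_0\sqrt g)$.

\paragraph{Parameters for Theorem~\ref{thm:main}.} Take $t:=1$ and $k:=\max\{1,\lfloor\log N/\log(C_0Q)\rfloor\}$. Then
\[
\frac{\log N}{2\log(C_0Q)}\le k\le\log N.
\]
Admissibility gives $(\log N)/\ep\ge(\log N)^\eta$, so $Q\le((\log N)/\ep)^{2+1/\eta}$. Hence $k/\ep\to\infty$, and $g\ge2$ for large $N$.

We have $h=kg\le k^3/\ep^2\le Q$. If the floor defining $k$ is positive, then $(C_0h)^k\le(C_0Q)^k\le N$. Otherwise $k=1$ and $C_0h\le1/\ep^2\le N$. By \eqref{eq:sizes}, all three alphabets have size at most $N$. Also $m=kg\ge k^3/(2C_0^2\ep^2)$, which gives \eqref{eq:calibration}.

\paragraph{Parameters for Theorem~\ref{thm:small}.} Take $\ep_0:=1/(2C_0)$ and $k:=1$, so that $g\ge4$. Take $t:=\max\{1,\lfloor\log(N\ep^2)/\log(2C_0)\rfloor\}$, which is at most $\log N$. By \eqref{eq:sizes},
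\[
|\MZ|\le C_0tg\le\frac{\log N}{\ep^2},\qquad|\MX|,|\MY|\le C_0^ttg\le\frac{(2C_0)^t}{(C_0\ep)^2}\le N.
\]
The last step uses $(2C_0)^t\le N\ep^2$ when the floor is positive, and $\ep^{-2}\le N$ otherwise.

If $\ep\ge N^{-1/4}$, then $t=\Theta(\log N)$ and $m=t^2g=\Omega(Q)$. If $\ep<N^{-1/4}$, then $\log N\le2\log Q$ and $m\ge g=\Omega(Q/\log^2Q)$. So \eqref{eq:calibration} holds.

\paragraph{Running time bound.} Suppose the excluded algorithm exists; we may assume $c<1$. Given a large source instance of size $m_0$, find the least $N$, beyond a fixed threshold, with $Q(N)\ge m_0\log^4m_0$. Then $Q(N)=O(m_0\log^4m_0)$, and $m\ge m_0$ by \eqref{eq:calibration}.

Construct and pad the $g^4\le\operatorname{poly}(N)$ channels, and run the algorithm on each. This decides $\MI$ in time
\[
\operatorname{poly}(N)\cdot2^{Q^{1-c}}=2^{O(Q^{1-\min\{c,\beta\}})}=2^{O(m_0^{1-\min\{c,\beta\}/2})},
\]
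contrary to Lemma~\ref{lem:source}.
\end{proof}

\section{An algorithm for the capacity region}\label{sec:upper}

This section proves Theorem~\ref{thm:alg}. Let $f$ be as in \eqref{eq:f}, and let $\mathrm{OPT}$ be its maximum over product distributions. Set
\[
L:=\log(2M/\ep),\qquad T:=\lceil512\,L^2\log(N)/\ep^2\rceil.
\]

\subsection{A concave relaxation}

Let $\Pi$ be any joint law of $(X,Y_1,\ldots,Y_T)$ on $\MX\times\MY^T$. For a prefix $w\in\MY^{r-1}$, let $\Pi(w)$ be the probability that $(Y_1,\ldots,Y_{r-1})=w$. Let $P_w$ be the conditional law of $(X,Y_r)$ given this event. Define
\begin{align}
F(\Pi):=\frac1T\sum_{r=1}^T\ \sum_{w\in\MY^{r-1}}\Pi(w)\,f(P_w), \label{eq:relaxation}
\end{align}
where prefixes of probability zero are omitted. Since $F(p_\Lp\otimes p_\Rp^{\otimes T})=f(p_\Lp\otimes p_\Rp)$, we have $\max F\ge\mathrm{OPT}$.

\begin{lemma}[Solving the relaxation]\label{lem:solve}
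A law $\Pi$ with $F(\Pi)\ge\max F-\ep/2$ can be computed in time polynomial in $N^{T+1}$, $1/\ep$, and the input length.
\end{lemma}

\begin{proof}
Each summand of \eqref{eq:relaxation} is the perspective of the concave function $f$, composed with a linear function of $\Pi$. So $F$ is concave, with values in $[0,\log M]$.

Let $K:=|\MX||\MY|^T$, and pick a rational $\tau$ with $\ep/(8\log(2M))\le\tau\le\ep/(4\log(2M))$. Mixing a maximizer with the uniform law, with weight $\tau$ on the latter, lowers $F$ by at most $\ep/4$. We may therefore restrict to laws all of whose entries are at least $\tau/K$.

Write $W_{xy}:=W(\cdot\mid x,y)$. The partial derivative of $\Pi(w)f(P_w)$ with respect to an entry $(x,w,y,\ldots)$ of $\Pi$ is
\[
(\mu_1-\mu_2)\,D_{\mathsf{KL}}(W_{xy}\,\|\,Q_{w,y})+\mu_2\,D_{\mathsf{KL}}(W_{xy}\,\|\,Q_w).
\]
Here $Q_w$ is the output law under $P_w$, and $Q_{w,y}$ is that law conditioned on the second input being $y$. Both laws are pointwise at least $(\tau/K)W_{xy}$. Hence all partial derivatives of $F$ lie in $[0,\log(K/\tau)]$.

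These derivatives can be computed to any inverse-polynomial accuracy. Projected gradient ascent on the restricted simplex therefore reaches error $\ep/4$ in $\operatorname{poly}(K,1/\ep,\log M)$ steps.
\end{proof}

\subsection{Rounding}

Let $\bar P_w$ be the product of the two marginals of $P_w$.

\begin{lemma}[Rounding]\label{lem:round}
For every $\Pi$, some prefix $w$ satisfies $f(\bar P_w)\ge F(\Pi)-\ep/4$.
\end{lemma}

\begin{proof}
Choose $r\in[T]$ uniformly, and then choose $w\in\MY^{r-1}$ with probability $\Pi(w)$. The chain rule gives
\[
\sum_{r=1}^TI(X;Y_r\mid Y_1,\ldots,Y_{r-1})\le H(X)\le\log N.
\]
Let $\delta_w$ be the total variation distance between $P_w$ and $\bar P_w$. By Pinsker's and Jensen's inequalities,
\[
\E[\delta_w]\le\sqrt{\log(N)/(2T)}\le\ep/(32L).
\]
The function $\delta\mapsto\delta\log(eM/\delta)$ is concave and increasing on $[0,1]$. So Lemma~\ref{lem:continuity} gives
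\[
F(\Pi)-\E[f(\bar P_w)]\le\frac\ep{32L}\log\frac{32eLM}\ep=\frac\ep{32L}\big(L+\log L+\log(16e)\big)\le\frac\ep4,
\]
where we used $L\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $\Pi$ by Lemma~\ref{lem:solve}. Evaluate $f(\bar P_w)$ to within $\ep/8$ for every prefix $w$, and return the best product distribution found. By Lemma~\ref{lem:round}, its value is at least $\mathrm{OPT}-\ep/2-\ep/4-\ep/4$. The running time is $N^{O(T)}$ times a polynomial in the input length.
\end{proof}

To approximate the whole region, run the algorithm on a grid of weights with $\max\{\mu_1,\mu_2\}=1$ and spacing $\ep/(2\log(2M))$. The convex hull of the returned pentagons lies inside the capacity region. Both sets lie in $[0,\log M]^2$, so their support functions differ by at most $2\ep$ for all weights with $\max\{\mu_1,\mu_2\}=1$. By separation, for every achievable pair $(R_1,R_2)$ the hull contains a point that is coordinatewise at least $(R_1-2\ep,R_2-2\ep)$.

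\appendix

\section{Related work}

\paragraph{Computing MAC capacity.}
Rezaeian and Grant extended the Blahut--Arimoto iteration to several senders \cite{RG04}. B\"uhler and Wunder showed that the first-order conditions need not certify optimality \cite{BW11}. Calvo, Palomar, Fonollosa, and Vidal studied the relaxation that drops independence of the inputs \cite{CPFV10}, which is the case $T=1$ of \eqref{eq:relaxation}. The quasi-polynomial bound stated in \cite{SLSS23} comes from a search over the input simplex. Our proof of Theorem~\ref{thm:alg} does not rely on it.

\paragraph{Channels from games.}
The idea of placing a question and an answer in each input symbol, and making the channel less noisy when the answers are correct, is due to Leditzky et al.\ \cite{LALS20}. Their \textsf{NP}-hardness proof applies it to a sparse game. Our channel also uses compressed answers, a uniform payload that makes the capacity linear in the score, and the slot-by-slot entropy accounting of Lemma~\ref{lem:soundness}.

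\paragraph{Fine-grained lower bounds.}
Birthday repetition was introduced by Aaronson, Impagliazzo, and Moshkovitz \cite{AIM14}. We take three ingredients from Golowich \cite{Gol26}: the unequal blocks, the one-sign-per-group answers behind four-wise independent masks, and the hashing of labels by the question. His soundness proof needs uniformly drawn questions, so we adapt his construction rather than invoke his theorem. We also replace his masks of high independence by characters and enumerate the seed $\theta$. This keeps the alphabets small enough to reach $\ep=N^{-1/2}$.

\paragraph{Rounding by conditioning.}
Lemma~\ref{lem:round} is an instance of correlation rounding \cite{BRS11,RT12}, in the one-sided form used for de Finetti theorems by Brand\~ao and Harrow \cite{BH13}. It is also close to the wringing technique in strong converses for the MAC \cite{Due81,Ahl82}. What we add is the observation that the conditioned objective \eqref{eq:relaxation} stays concave. The proof of Lemma~\ref{lem:continuity} follows Alicki--Fannes and Winter \cite{Win16}.

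\section{Proofs of the preliminary and technical lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
We use the theorem of Moshkovitz and Raz \cite{MR10} as stated in \cite[Theorem 30]{AIM14}. For constant $\sigma$, it maps a 3SAT formula of size $n$, in polynomial time, to a bipartite 2-CSP with $n^{1+o(1)}$ variables over an alphabet $\Sigma_0$ of constant size. Every variable occurs in exactly $D$ constraints, where $D$ is bounded by a constant. The value is $1$ if the formula is satisfiable, and at most $\sigma$ otherwise. By repeating all constraints equally often, we may take $D$ to be one fixed constant.

For each right variable $j$, list all tuples that consist of a label for $j$ and a left label for each of its $D$ constraints, and that satisfy these constraints. If some list is empty, the formula is unsatisfiable and we are done. Otherwise index each list by $[q]$, with $q=|\Sigma_0|^{D+1}$ and repetitions allowed. Let $\varphi_e$ return the left label that the tuple assigns to $e$. Embed $\Sigma_0$ in an $\F_2$-vector space $\Sigma$.

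A satisfying assignment of the 2-CSP yields a satisfying labeling. Conversely, an edge is satisfied only if the induced assignment satisfies the corresponding constraint, so the value does not increase. As $m_0\le n^{1+o(1)}$, a distinguisher running in time $2^{O(m_0^{1-\beta})}$ would decide 3SAT in time $2^{O(n^{1-\beta/2})}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
A uniform polynomial of degree at most three takes independent uniform values at any set of at most four points. The signs $\xi_\theta(\zeta)$ are therefore unbiased and four-wise independent. The sum $R:=\sum_\zeta\xi_\theta(\zeta)w_\zeta$ thus has $\E R^2=\|w\|_2^2$ and $\E R^4\le3\|w\|_2^4$. H\"older's inequality gives $\E R^2\le(\E|R|)^{2/3}(\E R^4)^{1/3}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
Let $\phi(u):=u\ln u-u+1$, which is nonnegative for $u\ge0$. The function $\phi(u)-(u-2)$ has minimum $3-e>0$, attained at $u=e$. Hence $\phi(u)\ge(u-2)_+$. Averaging over uniform $\omega$ with $u=|\Omega|P(\omega)$ gives
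\[
\sum_\omega(P(\omega)-2/|\Omega|)_+\le(\ln2)\,\Delta(P)\le\Delta(P).
\]
The second claim follows from $P\le2U+(P-2U)_+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuity}]
The range is clear since $\mu_1\le1$. Let $P=(1-\delta)P_0+\delta P_1$, and let the bit $V$ record which component was used. Since $Z$ depends on $V$ only through $(X,Y)$,
\begin{align*}
I(X;Z\mid Y)&=I(X;Z\mid Y,V)+I(V;Z\mid Y),\\
I(X,Y;Z)&=I(X,Y;Z\mid V)+I(V;Z).
\end{align*}
The last term on each line lies between $0$ and $H(V)\le\delta\log(e/\delta)$. Therefore
\begin{align}
0\le f(P)-(1-\delta)f(P_0)-\delta f(P_1)\le\delta\log(e/\delta). \label{eq:sandwich}
\end{align}
The left inequality is concavity.

If $P,P'$ are at distance $\delta$, we can write $P=(1-\delta)P_0+\delta P_1$ and $P'=(1-\delta)P_0+\delta P_2$ with a common $P_0$. Applying \eqref{eq:sandwich} to both gives
\[
f(P)\le(1-\delta)f(P_0)+\delta\log M+\delta\log(e/\delta)\le f(P')+\delta\log(eM/\delta).
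\]
Exchanging $P$ and $P'$ completes the proof.
\end{proof}

\end{document}
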